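\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cri}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\numberwithin{equation}{section}

\title[Chambers of an amoeba and of its contour]{On the number of chambers of an amoeba\\ and of its contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{amoeba, contour, Betti numbers, Harnack curve, compensation rule}
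\subjclass[2020]{Primary 14P25; Secondary 14T20, 32A60}

\begin{abstract}
We prove that the maximal number of regions into which the contour of the amoeba of a hypersurface of degree $d$ divides $\bR^n$ has order $d^{n(n+1)}$, for every $n\ge2$. For odd $n$, the same order is attained by the amoebas themselves in codimension $(n+1)/2$, whereas for amoebas of hypersurfaces the order is $d^n$. For generic plane curves, we also prove an exact formula relating the holes of the amoeba to the rest of its contour. This gives the quantitative compensation rule asked for by Lang, Shapiro and Shustin.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The \emph{amoeba} $\cA_\cV\subset\bR^n$ of a subvariety $\cV\subset(\bC^\star)^n$ is its image under the map $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$, see \cite{GKZ}. For a hypersurface $\cH=\{P=0\}$, the \emph{critical locus} $\cri_\cH\subset\cH$ consists of the points at which $(z_1\partial_{z_1}P,\dots,z_n\partial_{z_n}P)$ is a complex multiple of a real vector. When $\cH$ is smooth, this vector defines the \emph{logarithmic Gauss map} $\gamma:\cH\to\bC P^{n-1}$, and $\cri_\cH=\gamma^{-1}(\bR P^{n-1})$ is the set of critical points of $\Log|_\cH$, see \cite[Lemma 3]{Mik}. The \emph{contour} is $\cC\cA_\cH=\Log(\cri_\cH)$.

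The topology of real algebraic curves begins with Harnack's question of how many components a curve of given degree can have. We ask the same question about amoebas and contours.

\begin{definition}{\rm The \emph{chambers} of a closed set $Y\subset\bR^n$ are the connected components of $\bR^n\setminus Y$. We write $\ch(Y)$ for their number, and $b(Y)$ for the sum of the Betti numbers $b_k(Y)$.}
\end{definition}

For the amoeba of a hypersurface the answer is classical. By \cite{FPT}, its chambers are convex, and they are labelled injectively by lattice points of the Newton polytope. The label, called the \emph{order}, is the vector of winding numbers of $P$ on a fibre of $\Log$, and every vertex occurs. Thus $\ch(\cA_\cH)\le\binom{n+d}{n}$ in degree $d$.

Much less is known about the contour, whose chambers are the regions over which $\Log|_\cH$ is a fibration. Lang, Shapiro and Shustin \cite{LSS} bounded the number of its intersection points with a line by $O(d^{2n})$, and the number of its cusps by $O(d^4)$ when $n=2$. Nisse \cite{Ni1} has since improved the constant in the latter estimate and bounded the number of nodes of a plane contour by $O(d^6)$. We know of no earlier estimate for the number of chambers that was shown to have the right order. Our main result provides one in every dimension.

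\begin{theorem}\label{th:contour}
For every $n\ge2$ there are constants $c_n,C_n>0$ with the following properties.

{\rm(a)} Every hypersurface $\cH\subset(\bC^\star)^n$ of degree $d$ satisfies
$$\ch(\cC\cA_\cH)+b(\cC\cA_\cH)\le C_n\,d^{\,n(n+1)}.$$

{\rm(b)} For every sufficiently large $d$, there is a non-empty open set of smooth hypersurfaces of degree $d$ whose contours have at least $c_n\,d^{\,n(n+1)}$ bounded chambers. One can require in addition that $\ch(\cA_\cH)=\binom{n+d}{n}$.
\end{theorem}

For $n=2$, the construction gives contours with at least a constant times $d^6$ transversal crossings, which matches the exponent in \cite{Ni1}.

In higher codimension the chambers of an amoeba need not be convex (see \cite{He} for a substitute), and they have no order. One might still expect their number to be $O(d^n)$, like the Betti numbers of the variety. This is far from true.

\begin{theorem}\label{th:amoeba}
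The constants $c_n,C_n$ can be chosen so that the following holds as well.

{\rm(a)} Every subvariety $\cV\subset(\bC^\star)^n$ defined by equations of degree at most $d$ satisfies
$$\ch(\cA_\cV)+b(\cA_\cV)\le C_n\,d^{\,n(n+1)}.$$

{\rm(b)} If $n=2m+1\ge3$ and $d$ is sufficiently large, there is a non-empty open set of smooth complete intersections of $m+1$ hypersurfaces of degree $d$ whose amoebas have at least $c_n\,d^{\,n(n+1)}$ bounded chambers.
\end{theorem}

For instance, the maximal number of chambers of the amoeba of a space curve cut out by two equations of degree $d$ has order $d^{12}$.

The upper bounds follow quickly from the inequality of Gabrielov, Vorobjov and Zell \cite{GVZ}. The difficulty lies in the lower bounds, since only $O(d^n)$ coefficients are available to create $d^{n(n+1)}$ chambers. We perturb a subtorus which is wound so tightly that monomials of degree $d$ restrict to all monomials of a much higher degree. This produces about $d^n$ nearly coincident sheets. We then make the sheets oscillate, so that almost any $n$ of them meet in about $d^n$ points.

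\medskip
Let us turn to the opposite question of how simple a contour can be. It was observed experimentally in \cite[Section 3, item 4]{LSS} that an amoeba with a topologically simple boundary tends to have a complicated and very singular contour, while a Harnack curve has the maximal number of holes and no contour apart from the boundary. That paper closes by asking for a quantitative form of this \emph{compensation rule}. We give one for plane curves.

Let $\Delta\subset\bR^2$ be a two-dimensional lattice polygon with $g$ interior and $s$ boundary lattice points. Some genericity is necessary: the curve $1+z_1^d+z_2^d=0$ has, up to scaling, the contour of a line, and further examples of this kind are given in \cite{Ni2}. We say that a curve $\cH$ with Newton polygon $\Delta$ satisfies $(\star)$ if

-- its closure $\overline\cH$ in the toric surface of $\Delta$ is smooth and meets the toric boundary transversally in $s$ points,

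-- the map $\gamma:\overline\cH\to\bC P^1$ has no critical value in $\bR P^1$,

-- the map $(\Log,\gamma):\cri_\cH\to\bR^2\times\bR P^1$ is injective.\\
A generic curve satisfies $(\star)$, see Lemma \ref{lem:generic}. Such a curve has genus $g$, and each point of $\cri_\cH$ is either a \emph{cusp}, where the contour turns back, or a \emph{fold}. Let $\mu(x)$ be the number of points of $\cH$ over $x\in\bR^2$, folds being counted twice and cusps three times.

\begin{definition}{\rm The \emph{$k$-th amoeba} of $\cH$ is $\cA_k=\{x\in\bR^2:\mu(x)\ge2k\}$.}
\end{definition}

We will see that these are closed sets, that $\cA_1=\cA_\cH$, and that their boundaries lie in the contour. A \emph{hole} is a bounded chamber of $\cA_\cH$.

\begin{theorem}\label{th:comp}
Let $\cH$ satisfy $(\star)$. Denote by $h$ the number of holes, by $\kappa$ the number of cusps, and by $\iota$ the number of bounded chambers of $\cC\cA_\cH$ contained in $\cA_\cH$. Then
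\begin{equation}\label{eq:comp}
g-h=\frac\kappa2+\sum_{k\ge2}\big(b_1(\cA_k)-b_0(\cA_k)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:ineq}
h+\iota+\frac\kappa2\ \ge\ g,
\end{equation}
with equality if and only if $\mu\le2$ everywhere.
\end{theorem}

Thus every missing hole is paid for by an inner chamber or by two cusps. Smooth simple Harnack curves \cite{Mik} give equality for every $\Delta$.

The rule has two limitations. First, it has no converse: by Theorem \ref{th:contour}(b), an amoeba with the maximal number of holes can have a contour of the maximal order of complexity. Secondly, singular points alone do not compensate for the holes. In the next statement, about $d^2/2$ holes are missing and there are only $O(d)$ singular points.

\begin{proposition}\label{prop:ovals}
For every even $d\ge2$, there is a curve of degree $d$ and genus $g=\frac12(d-1)(d-2)$ which satisfies $(\star)$, whose amoeba has no holes, and whose contour has no cusps and at most $6d$ nodes. This contour consists of $3d$ unbounded arcs and of $g+1$ smooth ovals, disjoint from the arcs and from each other.
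\end{proposition}

All the proofs are given in Section \ref{sec:proofs}. Section \ref{sec:final} lists the questions that we leave open.

\section{Proofs}\label{sec:proofs}

The constants implied by $O(\cdot)$, $\gtrsim$ and $\asymp$ depend only on $n$. Homology has rational coefficients. We use the following three known results.

-- A subset of $\bR^N$ defined by weak polynomial inequalities whose degrees sum to $\delta$ has total Betti number at most $\frac12(2+\delta)(1+\delta)^{N-1}$, see \cite{Mil}.

-- If $X\to Y$ is a continuous semi-algebraic surjection of compact semi-algebraic sets and $W_k=X\times_Y\dots\times_YX$ has $k$ factors, then $b_j(Y)\le\sum_{k=1}^{j+1}b_{j+1-k}(W_k)$, see \cite{GVZ}.

-- By Alexander duality, the number of bounded chambers of a compact set $Y\subset\bR^n$ is the dimension of its \v Cech cohomology in degree $n-1$.

\begin{proof}[Proof of Theorems \ref{th:contour}{\rm(a)} and \ref{th:amoeba}{\rm(a)}]
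In both cases the set in question is $Y=\Log\{F=0\}$, where $F$ is a real polynomial of degree at most $4d$ in $\re z$ and $\im z$. Indeed, we take $F=\sum_l|P_l|^2$ for the amoeba of $\{P_1=P_2=\dots=0\}$, and
$$F=|P|^2+\sum_{j<k}\Big(\im\big(z_j\partial_{z_j}P\cdot\overline{z_k\partial_{z_k}P}\big)\Big)^2$$
for the contour. Substitute $z_k=r_k\big(\frac{1+iu_k}{1-iu_k}\big)^2$. The second factor covers the unit circle as $u_k$ runs over $[-1,1]$. After clearing denominators we obtain a polynomial $\widetilde F(r,u)$ of degree $O(d)$.

Use $r$ as coordinates on the target of $\Log$, and let $K=[1/R,R]^n$. The set $X=\{\widetilde F=0\}\cap(K\times[-1,1]^n)$ projects onto $Y\cap K$. Its fibre product $W_k$ lies in $\bR^{n+kn}$, so $b(W_k)=O(d^{n(k+1)})$ for $k\le n$. Since $Y\cap K$ has no homology in degrees $\ge n$, we get $b(Y\cap K)=O(d^{n(n+1)})$ uniformly in $R$. The same bound for $b(Y)$ follows by passing to the direct limit.

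Multiplying $\widetilde F$ by $\prod_k(r_k-R)(r_k-1/R)$ gives the same bound for $(Y\cap K)\cup\partial K$. Every chamber of $Y$ that meets the interior of $K$ contains a bounded chamber of this compact set. It remains to let $R\to\infty$.
\end{proof}

For the lower bounds we need two lemmas. The first one is a variant of Kronecker's substitution.

\begin{lemma}\label{lem:lattice}
Let $1\le m<n$ and let $q\ge2$ be an integer. There is a surjective homomorphism $\pi:\bZ^n\to\bZ^m$ such that

-- its kernel contains linearly independent vectors $w_1,\dots,w_{n-m}$ of norm $O(q^m)$, and it is generated by $w_1$ if $m=n-1$,

-- every $\alpha\in\bZ^m$ of norm $O(q^n)$ has a preimage of norm $O(q^m)$.
\end{lemma}

\begin{proof}
Put $c=n-m$, write $a=(a_0,\dots,a_{n-1})$, and define
$$\pi(a)_j=\sum_{k=0}^c(-1)^k\binom ck q^{c-k}a_{j+k},\qquad 0\le j<m.$$
The last $m$ columns form a triangular matrix with diagonal entries $\pm1$, so $\pi$ is surjective. The number $\pi(a)_j$ is a multiple of the $c$-th finite difference of the sequence $q^{-j}a_j$. Hence the kernel contains the vectors
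$$(w_{k+1})_j=q^{j-k}\prod_{0\le l<n,\ l\notin[k,k+m]}(j-l),\qquad 0\le k<c,$$
because the product has $c-1$ factors. The support of $w_{k+1}$ is exactly $[k,k+m]$. These vectors are therefore integral, independent, and of norm $O(q^m)$. If $c=1$, then $w_1=(1,q,\dots,q^m)$ is primitive.

The first $m$ columns form $q^c$ times a unitriangular matrix with bounded entries. So $\alpha$ has a real preimage of norm $O(q^{n-c})=O(q^m)$. Any integral preimage differs from it by a real combination of the $w_k$, and we may reduce the coefficients of this combination modulo $1$.
\end{proof}

The second lemma describes the arrangement of sheets that we are going to realize. We treat two cases at once:
$$\text{(I)}\ \ n=m+1,\ \ B=[0,\tfrac1{10}]^m\times\{0\};\qquad\text{(II)}\ \ n=2m+1,\ \ B=[0,\tfrac1{10}]^m\times[-1,1]^m.$$
In both cases $B$ is a box of dimension $n-1$, with coordinates $(x,\varphi)$. For a large integer $N$, put $L=\lfloor N/100\rfloor$, $J=\{1,\dots,L\}^m$ and $M=\#J\asymp N^m$. For $j\in J$ define $t^{(j)}:B\to(\bC^\star)^m$ by
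$$t^{(j)}_k(x,\varphi)=\exp\Big(x_k+i\,\frac{2\pi j_k+\varphi_k}{N}\Big),\qquad 1\le k\le m.$$

\begin{lemma}\label{lem:sheets}
For large $N$, there is a polynomial $f\in\bC[t_1,\dots,t_m]$ of degree $O(N)$ with the following property. Put $\Phi_j=\re f\circ t^{(j)}$ for $j\in J$. For any smooth functions on $B$ sufficiently $C^1$-close to the $\Phi_j$, the union of their graphs in $B\times\bR\subset\bR^n$ has $\gtrsim M^{n+1}$ bounded chambers.
\end{lemma}

\begin{proof}
Denote by $\Gamma_j$ the graph of $\Phi_j$, and put $\Gamma_I=\bigcap_{j\in I}\Gamma_j$ for $I\subset J$.

\smallskip\noindent\emph{Step 1: many $n$-fold points.}
Let $\lambda=\frac{\log2}{2\pi}$. Using principal branches, set
$$f_0(t)=i\sum_{k=1}^m\Big(t_k^{-i\lambda N}+t_k^{(1-2i\lambda)N}\Big).$$
In case (I), we omit the second summand and everything that comes from it below. A direct computation gives
$$\re f_0\circ t^{(j)}=\sum_{k=1}^m\big(2^{j_k}U_k+4^{j_k}U'_k\big),$$
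where the functions
$$U_k=e^{\lambda\varphi_k}\sin(\lambda Nx_k),\qquad U'_k=e^{Nx_k+2\lambda\varphi_k}\sin(2\lambda Nx_k-\varphi_k)$$
do not depend on $j$. Together they form a map $U:B\to\bR^{n-1}$.

Each summand of $f_0$ is bounded by $e^{O(N)}$ on the disc $|t_k-1|\le\frac12$, whereas $|t^{(j)}_k-1|\le\frac16$. Let $f$ be the Taylor polynomial of $f_0$ of degree $DN$ at $(1,\dots,1)$. By Cauchy's estimates, the errors $E_j=\Phi_j-\re f_0\circ t^{(j)}$ satisfy $|E_j|\le e^{O(N)}3^{-DN}$, with an implied constant independent of $D$.

For $\#I=n$, let $A_I$ be the $n\times n$ matrix with rows $\big(1,(2^{j_k})_k,(4^{j_k})_k\big)$, $j\in I$. Its determinant is a non-zero polynomial of bounded degree in the numbers $2^{j_k}$, each of which ranges over $L$ values. So it vanishes only for a proportion $O(1/L)$ of the sets $I$. For the other sets $|\det A_I|\ge1$, and hence $\|A_I^{-1}\|\le e^{O(N)}$. Fix $D=D(n)$ so large that, for all these sets, the entries of $A_I^{-1}(E_j)_{j\in I}$ have modulus less than $\frac1{10}$ on $B$. A point $(x,\varphi,y)$ lies in $\Gamma_I$ if and only if
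\begin{equation}\label{eq:nfold}
(-y,U)+A_I^{-1}(E_j)_{j\in I}=0.
\end{equation}
The first of these equations only determines $y$. To solve the others, consider for $\nu\in\bZ^m$ the parallelepiped
$$|\lambda Nx_k-\pi\nu_k|\le\tfrac14,\qquad|2(\lambda Nx_k-\pi\nu_k)-\varphi_k|\le\tfrac14,\qquad1\le k\le m.$$
These parallelepipeds are disjoint, and $\gtrsim M$ of them lie in $B$. On each pair of opposite faces, the corresponding function $U_k$ or $U'_k$ has opposite signs and modulus at least $e^{-2\lambda}\sin\frac14>\frac1{10}$. By the Poincar\'e--Miranda theorem, \eqref{eq:nfold} has a solution over each of them. Thus
\begin{equation}\label{eq:many}
\sum_{\#I=n}\#\Gamma_I\gtrsim M^{n+1},
\end{equation}
and this remains true after a small perturbation of $f$.

\smallskip\noindent\emph{Step 2: general position.}
At any point of $B$ the points $t^{(j)}$ are distinct. So any $n+1$ of the values $\Phi_j$ can be varied independently by varying $f$ among polynomials of degree at most $DN$. By the parametric transversality theorem, we may assume that any $k\le n+1$ of the graphs meet transversally over every face of $B$. Then $\Gamma_I$ is empty for $\#I>n$ and finite for $\#I=n$. Moreover, the homeomorphism type of every $\Gamma_I$ is unchanged by a $C^1$-small perturbation of the graphs.

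\smallskip\noindent\emph{Step 3: intersections of fewer sheets.}
Write $t=(r_1e^{i\theta_1},\dots,r_me^{i\theta_m})$. The disjoint union $X$ of the sets $t^{(j)}(B)$ is given by bounds on the $r_l$ and the $\theta_l$, together with $\cos N\theta_l=1$ in case (I), or $\cos N\theta_l\ge\cos1$ in case (II). Consider the set of $k$-tuples of points of $X$ that share the values of $r$, of $(\sin N\theta_l)_l$ and of $\re f$. It is homeomorphic to the disjoint union of the sets $\Gamma_{j^1}\cap\dots\cap\Gamma_{j^k}$ over all $(j^1,\dots,j^k)\in J^k$. In the coordinates $r_l$ and $\tan(\theta_l/2)$, it is a subset of $\bR^{m+km}$ defined by boundedly many equations and weak inequalities of degree $O(N)$. Its total Betti number is therefore $O(N^{m(k+1)})=O(M^{k+1})$. It follows that
\begin{equation}\label{eq:few}
\sum_{0<\#I<n}b(\Gamma_I)=O(M^n).
\end{equation}

\smallskip\noindent\emph{Step 4: counting chambers.}
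By Step 2, the estimates \eqref{eq:many} and \eqref{eq:few} also hold for the perturbed graphs. The Mayer--Vietoris spectral sequence of their union has first page $E_1^{p,l}=\bigoplus_{\#I=p+1}H^l(\Gamma_I)$. The columns $p\ge n$ vanish. So no differential leaves the position $(n-1,0)$, and those that enter it come from sets with $\#I<n$. The cohomology of the union in degree $n-1$ thus has dimension at least the difference of the sums \eqref{eq:many} and \eqref{eq:few}. We conclude by Alexander duality.
\end{proof}

Let us combine the two lemmas. Given a large $d$, choose an integer $q$ such that $q^m\asymp d$ and $q^m/d$ is less than a small constant depending on $n$. Put $N=q^n$, so that
$$M\asymp q^{nm}\asymp d^{\,n}.$$
Let $T\subset(\bC^\star)^n$ be the subtorus on which $z^a=1$ for all $a\in\ker\pi$. Choose preimages $v_1,\dots,v_m\in\bZ^n$ of the basis vectors of $\bZ^m$, and put $t_k=z^{v_k}$. Then $t$ identifies $T$ with $(\bC^\star)^m$, and $z^a=t^{\pi(a)}$ on $T$. By Lemma \ref{lem:lattice}, every polynomial of degree $O(N)$ in $t$ is the restriction of a Laurent polynomial in $z$ whose exponents have norm $O(q^m)$. We call the latter a \emph{lift}.

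The functions $t_k$ and $z^{w_l}$ are coordinates near any compact subset of $T$, and $x_k=\log|t_k|$, $y_l=\log|z^{w_l}|$ are linear coordinates on $\bR^n$. Let $G_1,\dots,G_{n-m}$ be holomorphic near such a compact subset. For small $\eps>0$, the equations $z^{w_l}=1+\eps G_l$ define a graph over it, and on this graph
\begin{equation}\label{eq:graph}
y_l/\eps=\re G_l|_T(t)+o(1)\qquad\text{as }\eps\to0,
\end{equation}
uniformly with all derivatives.

\begin{proof}[Proof of Theorem \ref{th:amoeba}{\rm(b)}]
We are in case (II). Let $G_k$ be a lift of $-it_k^N$ for $k\le m$, and let $G_{m+1}$ be a lift of $f$. After multiplication by monomials, the equations $z^{w_l}=1+\eps G_l$ become polynomial of degree at most $d$. At the point $t^{(j)}(x,\varphi)$ we have $\re G_k=e^{Nx_k}\sin\varphi_k$ and $\re G_{m+1}=\Phi_j$. Use the chart
$$\Big(x,\ \big(\arcsin(e^{-Nx_k}y_k/\eps)\big)_{k\le m},\ y_{m+1}/\eps\Big)$$
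on an open subset of $\bR^n$; its image contains $B\times\bR$. Apply \eqref{eq:graph} on a neighbourhood of each $t^{(j)}(B)$. For small $\eps$, it shows that in this chart the amoeba contains $M$ graphs over $B$, as $C^1$-close to the $\Gamma_j$ as we wish.

The same is true for all nearby systems of equations of degree $d$. A generic such system defines a smooth complete intersection of real dimension $2m<n$, so its amoeba has empty interior. The bounded chambers of the union of the graphs are relatively compact in $B\times\bR$. Each of them is thus a bounded open set whose boundary lies in the amoeba, and so contains a bounded chamber of the amoeba. By Lemma \ref{lem:sheets}, there are $\gtrsim M^{n+1}\asymp d^{n(n+1)}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:contour}{\rm(b)}]
We are in case (I), and we write $w=w_1$, $y=y_1$ and $t_k=e^{x_k+i\theta_k}$. Let $G$ be a lift of $t_1^N+\dots+t_m^N+\eta f$. For $\eta=0$ and $x\in B$, the function $\theta\mapsto\re G|_T$ has a non-degenerate maximum at $\theta=2\pi j/N$. Its value $\Theta(x)=\sum_ke^{Nx_k}$ is the same for all $j\in J$. For small $\eta>0$ these critical points persist, and their critical values are
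$$\Theta+\eta\,\Phi_j+o(\eta)\qquad\text{in }C^1(B).$$
Fix a sufficiently small $\eta$ and consider
$$P=(1-z^w)\,Q+\eps G.$$
Here $Q$ is a Laurent polynomial, to be specified, which is sufficiently close to $1$ on a fixed neighbourhood of the sets $t^{(j)}(B)\subset T$, and $\eps$ is chosen last. Near these sets the hypersurface is the graph $z^w=1+\eps G/Q$, and its critical locus is given by $\partial y/\partial\theta=0$. By \eqref{eq:graph}, in the coordinates $\big(x,(y/\eps-\Theta)/\eta\big)$ the contour contains $M$ graphs to which Lemma \ref{lem:sheets} applies. This property survives any small perturbation of $P$. The contour of a smooth hypersurface has empty interior by Sard's theorem. As in the previous proof, we obtain $\gtrsim d^{n(n+1)}$ bounded chambers.

It remains to make every lattice point an order. Let $\Pi$ be a lattice cube of size $O(q^m)$ that contains $0$ and the exponents of $G$. Put $\Pi_1=\Pi+[0,w]$ and $\Pi_2=\Pi+[0,2w]$, and take
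$$Q=\sum_{a\in\Pi_1\cap\bZ^n}e^{-R\psi(a)}z^a,\qquad\psi(a)=|\pi(a)|^2+\tau\big(|a|^2+\langle a,\beta\rangle\big).$$
Here $\beta$ is generic with $|\beta|<1$, the number $\tau>0$ is small, and $R$ is large. Since $\psi(a)>0$ for $a\ne0$, we have $Q\to1$ on compact sets as $R\to\infty$.

The function $\psi$ is strictly convex. So for each $a\in\Pi_1\cap\bZ^n$ there is $\xi_a\in\bR^n$ such that $a'\mapsto\langle a',\xi_a\rangle-\psi(a')$ has its only maximum on $\Pi_1\cap\bZ^n$ at $a$. For large $R$, the term of $Q$ with exponent $a$ dominates the sum of the others over the point $R\xi_a$. Then $(1-z^w)Q$ has a chamber of order $a$ if $\langle w,\xi_a\rangle<0$, and of order $a+w$ if $\langle w,\xi_a\rangle>0$.

Consider a non-empty fibre of $\pi$ in $\Pi_1\cap\bZ^n$. Write it as $\{a^*+kw:k_-\le k\le k_+\}$, where $a^*$ is the unique point of the fibre at which $\psi$ is minimal. For $a=a^*+kw$ with $k\ne0$ we have
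$$k\langle w,\xi_a\rangle>\psi(a)-\psi(a^*)>0.$$
For $a=a^*$ and small $\tau$, we may define $\xi_a$ by $\langle a',\xi_a\rangle=2\langle\pi(a'),\pi(a^*)\rangle$. Then $\langle w,\xi_a\rangle=0$, and both signs are obtained by moving $\xi_a$ slightly. Hence all the points $a^*+kw$ with $k_-\le k\le k_++1$ are orders. As the fibre varies, they exhaust $\Pi_2\cap\bZ^n$. For small $\eps$, they are also orders for $P$, whose exponents lie in $\Pi_2$.

By the choice of $q$, the polytope $\Pi_2$ lies in a lattice translate of the standard simplex of size $d$. Enumerate the remaining lattice points of this simplex so that each one lies outside the convex hull of $\Pi_2$ and its predecessors. Add the corresponding monomials to $P$ one at a time. Each new exponent is a vertex of the current Newton polytope, hence an order. If its coefficient is small enough, the earlier orders and the $M$ graphs are preserved. In the end all $\binom{n+d}{n}$ lattice points are orders. Both properties are open, so a generic small perturbation finishes the proof.
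\end{proof}

\medskip
From now on $n=2$.

\begin{lemma}\label{lem:generic}
Condition $(\star)$ holds on an open dense set of curves with Newton polygon $\Delta$. It implies that the fibres of $\Log|_\cH$ are finite.
\end{lemma}

\begin{proof}
The first two conditions are generic by Bertini's theorem and \cite[Theorem 1]{La}. The set of polynomials $P$ violating the third one is semi-algebraic. If it had interior points, then on some open set we could choose distinct points $p,p'\in\cri_\cH$, depending smoothly on $P$, with the same image $x$ and the same value of $\gamma$. Write the vectors $(z_1\partial_{z_1}P,z_2\partial_{z_2}P)$ at these points as $\alpha v$ and $\alpha'v$, with $v\in\bR^2$. Differentiating $P(p)=P(p')=0$ in the direction of a polynomial $Q$ supported on $\Delta$, we find
$$\re\big(Q(p)/\alpha\big)=-\langle v,\dot x\rangle=\re\big(Q(p')/\alpha'\big).$$
The same holds for $iQ$, so $Q(p)/\alpha=Q(p')/\alpha'$ for all $Q$. Since $\Delta$ contains a unimodular triangle, we get $p=p'$, a contradiction.

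An infinite fibre of $\Log|_\cH$ is a real algebraic set, so it contains an arc, which must lie in $\cri_\cH$. By analyticity the fibre contains a whole component of the smooth curve $\cri_\cH$, necessarily a circle. In logarithmic coordinates, the tangent vector to this circle is $i$ times a real vector orthogonal to $\gamma$. That vector returns to itself after one turn, so $\gamma$ covers $\bR P^1$ with even degree along the circle. This contradicts the injectivity of $(\Log,\gamma)$.
\end{proof}

The next proof is a count of Euler characteristics in the tradition of Thom \cite{Th}, carried out with the integral calculus of \cite{Vi}.

\begin{proof}[Proof of Theorem \ref{th:comp}]
We first describe $\Log$ near a point $p\in\cri_\cH$. After a real linear change of logarithmic coordinates centred at $p$, the curve is the graph of a holomorphic function $\phi$ with $\phi'(0)=0$. We have $\phi''(0)\ne0$ because $\gamma$ is unramified at $p$. The map becomes $(x,\theta)\mapsto(x,u)$, where $u=\re\phi(x+i\theta)$. By Lemma \ref{lem:generic}, the function $u(0,\theta)$ vanishes to a finite order $\nu\ge2$.

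If $\nu=2$, we have an ordinary fold. If $\nu\ge3$, then $u_{x\theta}(0)\ne0$, and the critical locus $\{u_\theta=0\}$ is a curve $x=c\,\theta^{\nu-1}+\cdots$ with $c\ne0$. For even $\nu$, each function $u(x,\cdot)$ has a single critical point, which is an extremum, and $p$ is a fold. The local contribution to $\mu$ is then $2$ on a closed region and $0$ outside it. For odd $\nu$, the function $u(x,\cdot)$ has two extrema when $cx>0$ and is monotone otherwise, and $p$ is a cusp. The local contribution is then $3$ on a closed region and $1$ outside it.

Since $\Log$ is proper, it follows that $\mu$ is upper semi-continuous and has constant parity. It vanishes off the amoeba, so it is even. Hence the sets $\cA_k$ are closed, $\cA_1=\cA_\cH$, and $\mu=2\sum_{k\ge1}\mathbf 1_{\cA_k}$.

On the other hand, $\mu$ is the push-forward of $\mathbf 1_\cH+\mathbf 1_{\cri_\cH}+\mathbf 1_{\{\text{cusps}\}}$. Integrate it with respect to the Euler characteristic over a large closed square. All our sets are semi-algebraic in the coordinates $|z_1|,|z_2|$, so they retract onto their parts over this square. With $\chi=\sum(-1)^jb_j$, we obtain
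$$2\sum_{k\ge1}\chi(\cA_k)=\chi(\cH)+\chi(\cri_\cH)+\kappa.$$
Here $\chi(\cH)=2-2g-s$. The set $\gamma^{-1}(\bR P^1)\subset\overline\cH$ is a disjoint union of circles containing all $s$ punctures, so $\chi(\cri_\cH)=s$. Finally, $\cA_1$ is connected, and $\chi(\cA_1)=1-h$. This gives \eqref{eq:comp}.

The contour is a finite graph, with normal direction $\gamma$ along its edges. By $(\star)$, a generic point of an edge is the image of exactly one critical point, which is a fold. So $\mu$ jumps by $2$ across the edge, and the edge belongs to exactly one of the boundaries $\partial\cA_k$. Subgraphs without common edges have independent spaces of cycles. Therefore
$$h+\sum_{k\ge2}b_1(\cA_k)\le\sum_{k\ge1}b_1(\partial\cA_k)\le b_1(\cC\cA_\cH)=h+\iota.$$
Together with \eqref{eq:comp} this proves \eqref{eq:ineq}, with strict inequality if $\cA_2\ne\emptyset$. If $\cA_2=\emptyset$, then $\kappa=0$, and $h=g$ by \eqref{eq:comp}. In that case the amoeba is a connected surface whose boundary is the contour. Its interior is a single unbounded chamber, so $\iota=0$.
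\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ovals}]
Let $d=2e$. We smooth the union of a Harnack curve and a rotated copy of it. Choose real numbers $a_1<\dots<a_e<b_1<\dots<b_e<c_1<\dots<c_e$, and let $C_0$ be the curve
$$z_1=\prod_{k=1}^e\frac{t-a_k}{t-c_k},\qquad z_2=\prod_{k=1}^e\frac{t-b_k}{t-c_k}.$$
This is a rational simple Harnack curve of degree $e$. We use the following properties of it, see \cite{KO} and \cite[Section 4]{Kr}. The map $\Log$ sends each of the two open half-planes diffeomorphically onto the interior of the amoeba $\cA$. It folds the $3e$ real intervals onto the boundaries of the chambers $E_1,\dots,E_{3e}$ of $\cA$, which are unbounded and strictly convex. The $3e$ asymptotes are distinct. The map $\gamma$ has degree $3e-2$, and $\gamma^{-1}(\bR P^1)$ is the real circle. In particular, the singular points of $C_0$ are $\frac12(e-1)(e-2)$ real nodes with complex conjugate branches.

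Let $C_1=e^{\beta+i\alpha}\cdot C_0$, with $\alpha\in\bR^2$ generic and $\beta\in\bR^2$ small, and let $F$ be an equation of $C_0\cup C_1$. Our curve is $\cH=\{F=\delta\}$. We choose $\alpha$ first, then $\arg\delta$, then $\beta$, and finally $|\delta|$.

\smallskip\noindent\emph{The ovals.}
Suppose first that $\beta=0$. The two curves do not meet at infinity. At a common point $p$ we have $p=e^{i\alpha}\bar p$, because the only points of $C_0$ over $\Log p$ are $p$ and $\bar p$. So the two tangent directions, in logarithmic coordinates, are non-real and conjugate. Thus $C_0\cup C_1$ has
$$e^2+(e-1)(e-2)=g+1$$
nodes, all with conjugate tangent directions. They lie over the interior of $\cA$. Two of them have the same image only if they are corresponding nodes of $C_0$ and $C_1$, and any small $\beta\ne0$ separates these images.

Write the logarithmic coordinates centred at a node as $uv+u'\bar v$, where $v$ and $\bar v$ are the tangent vectors and $u,u'\in\bC$. Then $F=\rho\,uu'+\cdots$ with $\rho\ne0$. Put $\delta/\rho=r^2e^{2i\omega}$. As $|\delta|\to0$, the curve $\cH$, rescaled by $1/r$, converges to the hyperbola $u=e^{i\omega+\sigma+i\theta}$, $u'=e^{i\omega-\sigma-i\theta}$. (This rescaling is used in \cite{La} to study $\gamma$.) On the hyperbola, $\Log$ is the composition of the map
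$$(\sigma,\theta)\mapsto u+\overline{u'}=2e^{i\theta}\cosh(\sigma+i\omega)$$
with the real linear isomorphism $\zeta\mapsto\re(\zeta v)$. Choose $\arg\delta$ so that $\cos\omega\ne0$ at every node. Since $|\cosh(\sigma+i\omega)|^2=\sinh^2\sigma+\cos^2\omega$, the circle $\sigma=0$ consists of ordinary folds and is embedded onto an ellipse. This property is stable. Hence, for small $\beta$ and then small $|\delta|$, each node gives a circle of folds on $\cH$ which is embedded onto a small convex oval. The map $\gamma$ has degree $2$ on this circle.

\smallskip\noindent\emph{The arcs.}
The real circles of $C_0$ and $C_1$ avoid the nodes, and $\gamma$ is unramified along them. They persist as two circles in $\gamma^{-1}(\bR P^1)\subset\overline\cH$, each of degree $3e-2$. The degrees of all our circles add up to
$$2(3e-2)+2(g+1)=d^2,$$
which is the degree of $\gamma$ on $\overline\cH$, see \cite[Lemma 2]{Mik}. So we have found the whole critical locus, and $\gamma$ is unramified along it.

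Let us count the points of $\partial\cA\cap(\partial\cA+\beta)$ for a small generic $\beta$. They are transversal crossings. By strict convexity, $\partial E_j$ meets $\partial E_j+\beta$ at most twice. For $j\ne k$, the curves $\partial E_j$ and $\partial E_k+\beta$ can meet only if $E_j$ and $E_k$ have a common asymptote, and only far out along it. There one curve is the graph of a decreasing function and the other of an increasing function, so they meet at most once. There are $6e$ such ordered pairs $(j,k)$. Altogether we get at most $12e=6d$ crossings.

The smoothing creates no cusps or crossings near infinity. Indeed, near a puncture, in a local parameter $\zeta$ and suitable linear coordinates, $\Log=(\log|\zeta|,\re\phi(\zeta))$, where $\phi'(0)\ne0$ because $\gamma$ is unramified. On each small circle $|\zeta|=\text{const}$, the function $\re\phi$ has exactly two critical points, both non-degenerate. This holds uniformly under small deformations, and the $6e$ asymptotes remain distinct. Thus the $6e=3d$ arcs of the contour are obtained from $\partial\cA\cup(\partial\cA+\beta)$ by a small isotopy, and $\cH$ satisfies $(\star)$.

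\smallskip\noindent\emph{The holes.}
We have $\mu=4$ just outside each oval, and so $\mu\ge2$ inside it. Hence the chambers of $\cA_\cH$ correspond, under the isotopy, to the non-empty sets $E_j\cap(E_k+\beta)$. For small $\beta$, such a set is non-empty only if $j=k$ or if $E_j$ and $E_k$ have a common asymptote. In both cases the two convex sets have a common recession direction, so their intersection is unbounded.
\end{proof}

\section{Final remarks}\label{sec:final}

\noindent{\bf 1.} For varieties of dimension $m$ in $(\bC^\star)^n$, the maximal number of chambers of the amoeba is $1$ if $2m<n-1$. It has order $d^{n(n+1)}$ if $2m=n-1\ge2$, and order $d^n$ if $m=n-1$. We do not know the order for $n/2\le m\le n-2$. For even $n\ge4$, multiplying the examples of Theorem \ref{th:amoeba} by $\bC^\star$ gives $\gtrsim d^{n(n-1)}$ chambers in dimension $m=n/2$.

\smallskip
\noindent{\bf 2.} Proposition \ref{prop:ovals} shows that the term $\iota$ in \eqref{eq:ineq} cannot be replaced by any multiple of the number of singular points. Is the term $\kappa$ needed as well, or does every generic contour have $\gtrsim g$ chambers? Can the bound $6d$ in that proposition be replaced by a constant?

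\smallskip
\noindent{\bf 3.} Theorem \ref{th:comp} concerns plane curves only. For $n\ge3$, a natural substitute for $\mu$ is the Euler characteristic of the fibres of $\Log|_\cH$. It would be interesting to extract from it a sharp lower bound for the complexity of a generic contour.

\begin{thebibliography}{GKZ}

\bibitem[FPT]{FPT} Forsberg, M., Passare, M., Tsikh, A., {\em Laurent determinants and arrangements of hyperplane amoebas}, Adv. Math. {\bf 151} (2000), 45--70.

\bibitem[GVZ]{GVZ} Gabrielov, A., Vorobjov, N., Zell, T., {\em Betti numbers of semialgebraic and sub-Pfaffian sets}, J. London Math. Soc. (2) {\bf 69} (2004), 27--43.

\bibitem[GKZ]{GKZ} Gelfand, I. M., Kapranov, M. M., Zelevinsky, A. V., Discriminants, resultants, and multidimensional determinants, Birkh\"auser, Boston, 1994.

\bibitem[He]{He} Henriques, A., {\em An analogue of convexity for complements of amoebas of varieties of higher codimension, an answer to a question asked by B. Sturmfels}, Adv. Geom. {\bf 4} (2004), 61--73.

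\bibitem[KO]{KO} Kenyon, R., Okounkov, A., {\em Planar dimers and Harnack curves}, Duke Math. J. {\bf 131} (2006), 499--524.

\bibitem[Kr]{Kr} Krichever, I., {\em Amoebas, Ronkin function and Monge--Amp\`ere measures of algebraic curves with marked points}, arXiv:1310.8472.

\bibitem[La]{La} Lang, L., {\em Amoebas of curves and the Lyashko--Looijenga map}, J. London Math. Soc., doi:10.1112/jlms.12214; arXiv:1701.01720.

\bibitem[LSS]{LSS} Lang, L., Shapiro, B., Shustin, E., {\em On the number of intersection points of the contour of an amoeba with a line}, arXiv:1905.08056.

\bibitem[Mik]{Mik} Mikhalkin, G., {\em Real algebraic curves, the moment map and amoebas}, Ann. of Math. (2) {\bf 151} (2000), 309--326.

\bibitem[Mil]{Mil} Milnor, J., {\em On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. {\bf 15} (1964), 275--280.

\bibitem[Ni1]{Ni1} Nisse, M., {\em Cusps and nodes of amoeba contours}, arXiv:2608.03613.

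\bibitem[Ni2]{Ni2} Nisse, M., {\em Beyond Harnack amoeba boundaries}, arXiv:2610.15607.

\bibitem[Th]{Th} Thom, R., {\em Les singularit\'es des applications diff\'erentiables}, Ann. Inst. Fourier {\bf 6} (1956), 43--87.

\bibitem[Vi]{Vi} Viro, O., {\em Some integral calculus based on Euler characteristic}, Topology and geometry -- Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 127--138.

\end{thebibliography}
\end{document}
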